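# Sinai's walk beyond dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** A centered random drift makes a walk on the line logarithmically slow. We determine how far this effect reaches on diamond lattices, where the dimension $d$ can be tuned and the walk is not reversible. There are three phases, the same for weak and for strong disorder. When the scale factor of the lattice is large, the walk is logarithmically slow below $d=3/2$ and homogenizes above $d=2$. In between it does neither.

## 1. Introduction

Attach to each edge $\{x,y\}$ of a graph a random pair of rates $(r(x,y),r(y,x))$. Once the rates are drawn, a particle at $x$ jumps to the neighbor $y$ with probability $r(x,y)/r(x)$, where $r(x)=\sum_y r(x,y)$.

Throughout, the pairs are i.i.d., they take values in $[\kappa,1]^2$ for some $\kappa>0$, and their law is invariant under swapping the coordinates. Bounded, uniformly positive i.i.d. rates on directed edges are an example. The environment has a *random drift* if the two coordinates differ with positive probability. The disorder is never assumed to be small.

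On the line, an environment with a random drift is in the regime of Sinai (1982). The logarithms of the rate ratios add up to a potential, whose wells have depth of order $\sqrt L$ at distance $L$. The walk therefore lives on an exponential time scale, and Cheliotis and Virág (2013) found all the patterns that it draws on that scale.

Once the graph has cycles, there is no potential and there are no wells. Is there still an exponential time scale? We answer this on the diamond lattices, the graphs on which Migdal–Kadanoff renormalization is exact.

Fix integers $b,s\ge2$. Let $D_0$ be one edge joining two *poles*, $A$ on the left and $B$ on the right. A *branch* consists of $s$ copies of $D_n$ in series, and $D_{n+1}$ consists of $b$ branches in parallel. The poles of $D_n$ are at distance $L=s^n$, and $D_n$ has $L^d$ edges, where
$$d=1+\frac{\log b}{\log s}.$$
Let $\tau_n$ be the hitting time of $B$ for the walk on $D_n$ started at $A$, and let $T_n$ be its mean given the environment. The letters $c,C$ denote positive absolute constants, while $K$ may depend on $b,s$ and the law of the rates.

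**Theorem 1.** *Let $\gamma=\log s/\log(2b/3)$. If the environment has a random drift, then with probability tending to 1,*
$$\Big(\frac{c\sqrt s}{b}\Big)^n\le\log T_n\le Kn^{2+\gamma}\Big\lceil\frac{14\sqrt s\,\log(bs)}{b}\Big\rceil^n .$$
*In particular, $\log T_n\le Kn^4$ when $b\ge14\sqrt s\log(bs)$. The same bounds hold for $\tau_n$.*

The vertices of $D_k$ sit naturally inside $D_n$. Watching the walk only at these vertices, and deleting repetitions, gives its *trace* on $D_k$. We say that the walk *homogenizes* if, for each fixed $k$, the transition probabilities of the trace converge in probability to those of simple random walk on $D_k$.

**Theorem 2.**

(a) *If $b\ge Cs\log s$, then for every law of the rates the walk homogenizes, and $\log T_n/\log L\to2$ in probability.*

(b) *If $b\le cs$ and the environment has a random drift, then the walk does not homogenize.*

Together, the two theorems give the phase diagram.

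**Corollary 3.** *Fix $d>1$ and $\varepsilon>0$, and let $b=\lceil s^{d-1}\rceil$ with $s\ge s_0(d,\varepsilon)$. For every environment with a random drift the following holds, the time bounds with probability tending to 1.*

| Dimension | Crossing time | Homogenization |
|---|---|---|
| $1<d<3/2$ | $L^{3/2-d-\varepsilon}\le\log T_n\le L^{3/2-d+\varepsilon}$ | no |
| $3/2<d<2$ | $\log T_n\le K(\log L)^4$ | no |
| $d>2$ | $T_n=L^{2+o(1)}$ | yes |

*The time bound in the second row also holds at $d=2$.*

Thus Sinai's distance $(\log t)^2$ becomes roughly $(\log t)^{2/(3-2d)}$. Beyond dimension $3/2$, the walk outruns every power of $\log t$.

The question goes back to Marinari, Parisi, Ruelle and Windey (1983), who suggested that logarithmic behavior persists in higher dimensions. Durrett (1986) proved such behavior for strongly correlated environments that come from a potential. Bolthausen and Goldsheid (2008) proved it for i.i.d. environments on strips.

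For weak disorder, Luck (1983) and Fisher (1984) predicted diffusion above dimension two and an anomalous power law just below it. On $\mathbb Z^d$, $d\ge3$, the first prediction was proved by Bricmont and Kupiainen (1991); see also Bolthausen and Zeitouni (2007). Theorem 2(a) is a hierarchical counterpart that holds at arbitrary disorder. The recent result that directional transience implies ballisticity for $d\ge2$ [OpenAI (2026)] excludes a related trapping effect, but it concerns walks with a preferred direction.

Juhász (2012) concluded from simulations on fractals that $\log T\sim L^\psi$, with $\psi>0$, is the general rule whenever electrical resistance grows as a positive power of distance. The resistance of $D_n$ is $L^{2-d}$. Corollary 3 confirms this rule for $d<3/2$ and refutes it for $3/2<d<2$.

The closest rigorous work is that of Pemantle and Peres (1995) on trees, where the walk is reversible. They showed that a centered environment is transient when the tree has positive capacity in the gauge $n^{-1/2}$. We borrow their mechanism: a potential stays below its starting value for $s$ steps with probability about $s^{-1/2}$, so one of $\sqrt s$ branches should run downhill. Hierarchical recursions that are monotone, such as the one for random conductances, were studied by Wehr and Woo (2001). Ours is not monotone.

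**Remark 4.** The corresponding problem on $\mathbb Z^d$ is not solved here, since the proofs use that different branches meet only at the poles. In the middle phase we expect $T_n$ to be polynomial in $L$, but prove only a quasi-polynomial bound. For fixed $s$, both thresholds in $b$ are located only up to a factor $C\log s$.

**Orientation.** Section 2 derives the recursion for the effective rates. Sections 3 and 4 prove the two halves of Theorem 1, and Section 5 proves Theorem 2. The estimates for one-dimensional random walks that are used along the way are collected in Section 6.

## 2. The effective rates of the environment

A copy of $D_k$ in the construction of $D_n$ is a *cell of level $k$*. For a cell with left pole $a$ and right pole $z$, set
$$u=\sum_y r(a,y)\,P_y(\text{hit }z\text{ before }a),\qquad m^+=\sum_y r(a,y)\big(1+E_y[\text{time to hit }\{a,z\}]\big).$$
The sums run over the $b^k$ neighbors of $a$ in the cell. Exchanging $a$ and $z$ defines $v$ and $m^-$. We call $u,v$ the *rates* of the cell, $m^\pm$ its *masses*, and $\xi=\log(v/u)$ its *tilt*. Probability and expectation over the environment are written $\mathbf P$ and $\mathbf E$.

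Cells of the same level are i.i.d., and $0<u,v\le b^k$. Reflecting the cell shows that $(u,v)$ is exchangeable, so $\xi$ is symmetric.

The trace on $D_k$ is the walk whose rates are those of the cells of level $n-k$. Applying Wald's identity to the excursions from $A$ gives
$$T_n=m^+/u,\tag{1}$$
where $m^+$ and $u$ refer to the whole of $D_n$.

Now consider a branch with cells $1,\dots,s$, and put $S_j=\xi_1+\dots+\xi_j$. Watched at the junctions $z_0,\dots,z_s$, the walk is a birth and death chain with reversible measure $r(z_j)e^{-S_j}$. The rates of the branch are therefore
$$w^+=\Big(\sum_{j=1}^s\frac{e^{S_{j-1}}}{u_j}\Big)^{-1},\qquad w^-=e^{S_s}w^+.\tag{2}$$
This pair is also exchangeable. A cell of the next level has rates
$$(u',v')=\sum_{i=1}^b(w_i^+,w_i^-),\tag{3}$$
a sum of $b$ independent copies.

Let $W_j$ denote the rate $w^+$ of a chain of only $j$ cells. By (2), $W_1=u$ and
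$$W_j\overset{\mathcal L}{=}\frac{uW_{j-1}}{v+W_{j-1}},\qquad (u,v)\text{ independent of }W_{j-1}.\tag{4}$$

By reversibility of the birth and death chain, an excursion from $z_0$, stopped at the poles, visits an interior junction $z_j$ on average $g_jr(z_j)/r(z_0)$ times, where
$$g_j=e^{-S_j}\,w^+\sum_{i>j}\frac{e^{S_{i-1}}}{u_i}\in[0,e^{-S_j}].$$
After each such visit, the mean time until the next visit to a junction is $(m_j^-+m_{j+1}^+)/r(z_j)$. Since $g_0=1$ and $g_s=0$, the branch contributes
$$\sum_{j=1}^s\big(g_{j-1}m_j^++g_jm_j^-\big)\tag{5}$$
to the mass $m^+$ of the next level. The formula for $m^-$ is symmetric.

## 3. One downhill branch—the upper bound

For a cell of level $k$, let
$$Y=\log\frac{b^k}{\min(u,v)}\ \ge|\xi|.$$
Write $Y_k$ for a variable with this law, and put $\Lambda=\lceil14\sqrt s\log(bs)/b\rceil$.

**Proposition 5** (Upper bound). *With probability at least $1-2(bs)^{-2n}$, for all $k\le n$, every cell of level $k$ in $D_n$ satisfies*
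$$Y\le Kn^\gamma(k+1)\Lambda^k.$$

By (3), one good branch is enough to make a rate large. The following lemma quantifies this.

**Lemma 6.** *If $\mathbf P(Y_k>x)\le p$, then for every integer $\ell\ge1$,*
$$\mathbf P\big(Y_{k+1}>\ell x+\log(bs)\big)\le2\big(sp+e^{-\ell/(2\sqrt s)}\big)^b.$$
*For $\ell=s$, the exponential term may be omitted.*

*Proof.* With probability at least $1-sp$, all the cells of a given branch have $Y\le x$. Conditionally on this, their tilts are i.i.d., symmetric and bounded by $x$. By Lemma 13(a), we then have $\max_{j<s}S_j\le(\ell-1)x$, except with conditional probability $e^{-\ell/(2\sqrt s)}$. If $\ell=s$, there is no exception.

When both events occur, (2) gives $w^+\ge b^ke^{-\ell x}/s$. So $u'<b^{k+1}e^{-\ell x}/(bs)$ is possible only if all $b$ branches fail. The same applies to $v'$. ∎

*Proof of Proposition 5.* Let $q=(bs)^{-3}$ and $\theta=(q/2)^{1/b}$. The choice of $\Lambda$ gives $e^{-\Lambda/(2\sqrt s)}\le\theta^2$.

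We also have $sq\le\theta(1-\theta)$. Indeed, the right side is at least $\frac12\sqrt{q/2}$ when $\theta\le1/2$, and at least $\frac12(1-2^{-1/b})\ge1/(4b)$ otherwise. Hence
$$2\big(sq+e^{-\Lambda/(2\sqrt s)}\big)^b\le2\theta^b=q.$$
Set $x_0=\log(1/\kappa)$ and $x_{k+1}=\Lambda x_k+\log(bs)$. Lemma 6 and induction give
$$\mathbf P(Y_k>x_k)\le q,\qquad x_k\le K(k+1)\Lambda^k.$$

Next we make the exceptional probability smaller. For $p\le q$, we have $2(sp)^b\le p^{2b/3}$. Start at level $k-j$ and apply Lemma 6 with $\ell=s$ a total of $j$ times. This yields
$$\mathbf P\big(Y_k>s^j(x_k+\log(bs))\big)\le q^{(2b/3)^j}.$$
The inequality also holds for $j>k$, because at level 0 we may start with $p=0$.

Take the least $j$ with $(2b/3)^j\ge n$, so that $s^j\le sn^\gamma$. A union bound over the at most $2(bs)^n$ cells finishes the proof. ∎

*Proof of the upper bound in Theorem 1.* Let $Y_k^*$ be the largest value of $Y$ at level $k$. The masses at level 0 are at most 1. By (5), passing from level $k$ to level $k+1$ multiplies the largest mass by at most $2bs\,e^{sY_k^*}$. So every cell of level $k$ satisfies
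$$\log m^\pm\le k\log(2bs)+s\sum_{j<k}Y_j^*.\tag{6}$$
For $D_n$ itself, $1/u\le e^{Y_n^*}$. Now (1), (6) and Proposition 5 bound $T_n$, and Markov's inequality bounds $\tau_n$.

If $b\ge14\sqrt s\log(bs)$, then $\Lambda=1$ and $\gamma\le2$. ∎

## 4. Uneven branches—the lower bound

Say that a level has *spread* $\sigma>0$ if its tilt satisfies $\mathbf P(|\xi|\ge\sigma)\ge1/10$. With few branches, the spread grows geometrically, no matter how small or large it already is.

**Proposition 7** (Growth of the tilt). *There is an absolute constant $c_1>0$ with the following property. If $b\le c_1\sqrt s$ and level $k$ has spread $\sigma$, then level $k+1$ has spread $c_1\sigma\sqrt s/b$.*

Consider a cell of level $k+1$, with tilt $\xi'$. For its $i$th branch, put
$$X_i=\log\frac{w_i^-}{w_i^+},\qquad Z_i=\log(w_i^++w_i^-),\qquad\Delta_i=|w_i^+-w_i^-|=e^{Z_i}\tanh\frac{|X_i|}2 .$$
Each $X_i$ is a copy of $S_s$. By exchangeability, the signs of the $X_i$ are independent and uniform given all the pairs $(Z_i,|X_i|)$. Write $\|\Delta\|=(\sum_i\Delta_i^2)^{1/2}$.

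**Lemma 8.** *If $\|\Delta\|\ge t\sum_ie^{Z_i}$ with probability at least $3/4$, then level $k+1$ has spread $t$.*

*Proof.* By (3),
$$|\xi'|\ge2\tanh\frac{|\xi'|}2=\frac{2\,|\sum_i\pm\Delta_i|}{\sum_ie^{Z_i}}.$$
Conditionally, the signed sum has second moment $\|\Delta\|^2$ and fourth moment at most $3\|\Delta\|^4$. By the Paley–Zygmund inequality, its modulus is at least $\|\Delta\|/2$ with probability at least $3/16$. Finally, $\frac34\cdot\frac3{16}>\frac1{10}$. ∎

*Proof of Proposition 7.* Let $y=\sigma\sqrt s/b$. Write $Q(V;x)$ for the supremum of $\mathbf P(V\in J)$ over closed intervals $J$ of length $x$. Lemma 14 provides an absolute constant $C_1$ such that
$$bQ(X_1;x)\le C_1\Big(\frac xy+\frac b{\sqrt s}\Big),\qquad bQ(Z_1;x)\le C_1\Big(\frac{x+1}y+\frac b{\sqrt s}\Big).\tag{7}$$
Put $\eta=1/(100C_1)$ and assume $b/\sqrt s\le\eta$. Then
$$\mathbf P\big(\min_i|X_i|<\eta y\big)\le3C_1\eta=0.03.\tag{8}$$

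*Case 1: $y\ge3/\eta$.* In this case one branch dominates. Let $x=\eta y\ge3$, and let $*$ be the index of the largest $Z_i$. By Lemma 15 and (7),
$$\mathbf P\Big(\sum_{i\ne*}e^{Z_i}\ge e^{Z_*-x}\Big)\le3bQ(Z_1;x+1)\le9C_1\eta=0.09.$$
Suppose that neither this event nor the one in (8) occurs. One rate of the branch $*$ is at least $e^{Z_*}/2$, and the other is at most $e^{Z_*-x}$. The remaining branches add at most $e^{Z_*-x}$ to each. Thus
$$|\xi'|\ge x-\log4\ge\eta y/2,$$
and the new level has spread $\eta y/2$.

*Case 2: $y<3/\eta$.* We verify the hypothesis of Lemma 8, treating the branches with $|X_i|\ge1$ and those with $|X_i|<1$ separately.

For the first group, replace $Z_i$ by $-\infty$ whenever $|X_i|<1$. This does not increase $Q$. Lemma 15 with $x=0$ gives
$$\sum_{|X_i|\ge1}e^{Z_i}\le(1+N)\max_{|X_i|\ge1}e^{Z_i}\le3(1+N)\|\Delta\|,$$
where $N\ge0$ and $\mathbf E(1+N)\le1+3bQ(Z_1;1)\le C/y$.

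For the second group, $\tanh(|X_i|/2)\ge|X_i|/3$. Off the event in (8), the Cauchy–Schwarz inequality gives
$$\sum_{|X_i|<1}e^{Z_i}\le3\|\Delta\|\Big(\sum_iX_i^{-2}\mathbf 1_{|X_i|\ge\eta y}\Big)^{1/2}.$$
A dyadic decomposition and (7) show that
$$\mathbf E\sum_iX_i^{-2}\mathbf 1_{|X_i|\ge\eta y}\le\sum_{j\ge0}(2^j\eta y)^{-2}C_1(2^{j+2}\eta+\eta)\le\frac C{y^2}.$$

By (8) and Markov's inequality, $\sum_ie^{Z_i}\le C\|\Delta\|/y$ with probability at least $3/4$. Lemma 8 now gives spread $y/C$. ∎

It remains to start the induction, since the initial drift may be present only rarely.

**Lemma 9.** *If $s\ge14$ and the environment has a random drift, then every sufficiently high level has some positive spread.*

*Proof.* Let $p_k$ be the probability that the tilt at level $k$ is nonzero, so $p_0>0$. If some cell of the first branch has a nonzero tilt, then $X_1\ne0$ with conditional probability at least $1/2$, by symmetry. Likewise, given $X_1\neq 0$, we have $\xi'\ne0$ with conditional probability at least $1/2$. Hence
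$$p_{k+1}\ge\tfrac14\big(1-(1-p_k)^s\big)\ge0.15\min(1,sp_k).$$
So $p_k\ge0.15>1/10$ for all large $k$. ∎

*Proof of the lower bound in Theorem 1.* Choose $c\le c_1/2$ small. If $c\sqrt s\le b$, the bound follows from $\tau_n\ge L$. Otherwise, $b\le c_1\sqrt s$ and $s$ exceeds a large absolute constant.

Let $j=\lceil\sqrt n\rceil$. By Lemma 9 and Proposition 7, for large $n$ the level $n-j$ has spread
$$\sigma=3(c\sqrt s/b)^n.$$
Call a cell of that level a *barrier* if $\xi\ge\sigma$. Barriers occur independently, each with probability at least $1/20$.

Regard these cells as the edges of $D_j$. For such a percolation on $D_i$, let $\pi_i$ be the probability that the poles are joined by a path without barriers. Then $\pi_0\le19/20$ and $\pi_{i+1}\le b\pi_i^s\le\pi_i/2$. So with probability at least $1-2^{-j}$, every path from $A$ to $B$ in $D_j$ contains a barrier.

Fix such an environment. A self-avoiding path from $A$ to $B$ crosses each of its edges from left to right. Erasing the loops of the trace therefore shows that the walk must cross some barrier from left to right.

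Every barrier has $u\le e^{-\sigma}b^{n-j}$, and every cell at a pole $a$ contributes at least $\kappa b^{n-j}$ to $r(a)$. So at any given time, the probability of beginning such a crossing is at most $e^{-\sigma}/\kappa$. It follows that
$$P_A(\tau_n\le t)\le te^{-\sigma}/\kappa,$$
which proves the bound for both $\tau_n$ and $T_n$. ∎

## 5. Many branches—homogenization

Until the last subsection, assume $b\ge C_0s\log s$, where $C_0$ is a large absolute constant. The constants $C$ below do not depend on $C_0$. At level $k$, let
$$\bar u_k=\mathbf Eu,\qquad\varepsilon_k^2=\operatorname{Var}(u)/\bar u_k^2.$$

**Proposition 10** (Contraction). *For all sufficiently large $k$, we have $\varepsilon_{k+1}^2\le\varepsilon_k^2/2$.*

The proof has two steps. First, any law is driven to relative variance $O(s/b)$. Then the variance contracts, even though $s\varepsilon_k^2$ may still be large, so that a branch is not a small perturbation of a homogeneous one.

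We will use the following inequality of Maurer (2003). For independent $V_i\ge0$ and $t>0$,
$$\mathbf P\Big(\sum V_i\le\sum\mathbf EV_i-t\Big)\le\exp\Big(-\frac{t^2}{2\sum\mathbf EV_i^2}\Big).\tag{9}$$

For a cell of level $k\ge1$, with branches $(w_i^+,w_i^-)$, define
$$v^\circ=\sum_{i=3}^bw_i^-,\qquad\zeta_k=\frac{b\,\mathbf E(w_1^+)^2}{\bar u_k^2}=\varepsilon_k^2+\frac1b .$$
Each term of $u^2=\sum_{i,l}w_i^+w_l^+$ is independent of at least $b-2$ branches. Therefore
$$\mathbf E[u^2;\,v<x]\le\mathbf Eu^2\;\mathbf P(v^\circ<x).\tag{10}$$
This replaces independence of $u$ and $v$.

### Leaving strong disorder

**Lemma 11.** *For all sufficiently large $k$, we have $\zeta_k\le Cs/b$.*

*Proof.* Call $x>0$ a *floor* of a level if $\mathbf P(v^\circ<x)\le1/(4s)$, and call $R=\mathbf Eu^2/x^2$ its *ratio*. Level 1 has a floor. We show that a floor of ratio $R$ at level $k$ produces one of ratio at most $\max(8,R/2)$ at level $k+1$.

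Let $W=W_{s-1}$ and $G=\mathbf E\min(W,x)/x$. Lemma 13(b) gives $G\ge1/(4s)$.

On $\{v\ge x\}$ we have $W/(v+W)\le\min(W,x)/x$. So (4) and (10) imply
$$\mathbf EW_s^2\le\Big(G+\frac1{4s}\Big)\mathbf Eu^2\le2GRx^2.$$
The event $\{u\ge v,\ u\ge x\}$ has probability at least $1/4$. On it, $uW/(v+W)\ge\min(W,x)/2$. Thus
$$\mathbf E\min(W_s,x)\ge Gx/8.$$

Put $x'=bGx/32$. Apply (9) to the $b-2$ variables $\min(w_i^-,x)$, $i\ge3$, whose total mean is at least $2x'$. At level $k+1$ this gives
$$\mathbf P(v^\circ<x')\le e^{-bG/128}\le\frac1{4s}.$$
So $x'$ is a floor. Moreover $\bar u_{k+1}\ge x'$, and
$$V:=b\,\mathbf EW_s^2\le2bGRx^2\le C\,\frac sb\,R\,x'^2.\tag{11}$$

At level $k+1$ we have $\mathbf Eu^2\le\bar u_{k+1}^2+V$ and $\zeta_{k+1}=V/\bar u_{k+1}^2$. There are two possibilities.

- If $\zeta_{k+1}\le1/(32\log4s)$, then (9) shows that $\bar u_{k+1}/2$ is a floor. Its ratio is at most 8.
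- Otherwise, $\mathbf Eu^2\le(1+32\log4s)V$. By (11), the floor $x'$ has ratio at most $R/2$.

Hence every sufficiently high level has a floor of ratio at most 8. Then (11) gives $\zeta_{k+1}\le V/x'^2\le Cs/b$. ∎

### The variance of a branch

**Lemma 12.** *There is an absolute constant $\varepsilon_*>0$ with the following property. Let $(u,v)$ be an exchangeable pair of positive variables with mean 1 and variance $\varepsilon^2\le\varepsilon_*^2$. Suppose that*
$$\beta:=\mathbf E[1+u^2;\,v<1/6]\le\varepsilon^2s^{-3}.$$
*Then $\operatorname{Var}(W_s)\le Cs\varepsilon^2(\mathbf EW_s)^2$.*

*Proof.* Lemma 13(b) with $x=1/6$ gives
$$\mathbf EW_j\ge\frac1{24j},\qquad j\le s.\tag{12}$$

Consider one step of (4). For fixed $W>0$, put
$$W'=\frac{uW}{v+W},\qquad f=\frac W{1+W},\qquad\varphi(W)=\mathbf E[W'\mid W].$$
Direct calculation shows that
$$W'-f=fH\Big(1+\frac{1-v}{v+W}\Big),\qquad H=(u-1)-\frac{v-1}{1+W}.$$
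Here $\mathbf EH=0$ and $\mathbf EH^2\le4\varepsilon^2$. On $\{v\ge1/6\}$, the factor in parentheses is at most 6 and differs from 1 by at most $6|v-1|$. On the complement, both $|W'-f|$ and $|fH|$ are at most $u+2$. Consequently,
$$|\varphi-f|\le C(\varepsilon^2f+\beta),\qquad\mathbf E[(W'-f)^2\mid W]\le C(\varepsilon^2f^2+\beta).\tag{13}$$
Bounding $1/(v+W)$ below by its tangent at $v=1$ also gives
$$\varphi\ge(1-\varepsilon^2)f.\tag{14}$$

*Case 1: $s\varepsilon^2\ge1$.* Let $\lambda_j=\mathbf EW_j^2/\mathbf EW_j$. Take $W=W_{j-1}$, and write $\mathbf E^*$ for expectation biased by $W$. Since $f=W(1-f)$, two applications of Jensen's inequality give
$$\frac{\mathbf Ef^2}{\mathbf Ef}=\frac{\mathbf E^*[f(1-f)]}{\mathbf E^*[1-f]}\le\mathbf E^*f\le\frac{\lambda_{j-1}}{1+\lambda_{j-1}}.$$
By (13), $\mathbf EW_j^2\le(1+C\varepsilon^2)\mathbf Ef^2+C\beta$. Combining this with (12) and (14), for $\varepsilon_*$ small we get
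$$\lambda_j\le(1+\alpha)\frac{\lambda_{j-1}}{1+\lambda_{j-1}}+\frac1{s^2},\qquad\alpha=C\varepsilon^2\le\frac12 .$$
In particular $\lambda_j\le2$, and this is true for $j=1$ as well.

We claim that $\lambda_j\le20(\alpha+1/j)$. Only the case in which the right side is below 2 needs proof. In that case $\mu=20(\alpha+1/(j-1))\le4$, and
$$\mu-\frac{(1+\alpha)\mu}{1+\mu}\ge\frac{\mu^2}{10}\ge\frac{20}{j(j-1)}+\frac1{s^2}.$$
This is the induction step. With (12), we conclude that
$$\frac{\mathbf EW_s^2}{(\mathbf EW_s)^2}\le24s\lambda_s\le Cs\varepsilon^2.$$

*Case 2: $s\varepsilon^2<1$.* Let $\rho_j=\mathbf EW_j^2/(\mathbf EW_j)^2$ and $W=W_{j-1}$. The function $\varphi$ is increasing, while $\varphi(w)/w$ is decreasing. This implies the classical comparison
$$\frac{\mathbf E\varphi(W)^2}{(\mathbf E\varphi(W))^2}\le\rho_{j-1}.$$
To check it, rescale $\varphi$ so that $\mathbf E\varphi(W)=\mathbf EW$. Then $\varphi(w)-w$ changes sign once, from positive to negative, and $\varphi(w)+w$ increases. So $\mathbf E[(\varphi-W)(\varphi+W)]\le0$.

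Adding the conditional variance of $W'$, and using (12)–(14), we obtain
$$\rho_j\le(1+C\varepsilon^2)\rho_{j-1}+Cs^2\beta\le(1+C\varepsilon^2)\rho_{j-1}.$$
Since $\rho_1=1+\varepsilon^2$, it follows that $\rho_s\le1+Cs\varepsilon^2$. ∎

*Proof of Proposition 10.* Take $k$ as in Lemma 11, and rescale so that $\bar u_k=1$. For $C_0$ large, $\varepsilon_k\le\varepsilon_*$.

Split the branches in $v^\circ$ into two groups of size at least $b/3$. If $v^\circ<1/6$, then each group falls at least $1/6$ below its mean. Apply Chebyshev's inequality to one group and (9) to the other:
$$\mathbf P(v^\circ<1/6)\le36\varepsilon_k^2\exp\Big(-\frac1{72\zeta_k}\Big).$$
By (10) and Lemma 11, the hypothesis on $\beta$ in Lemma 12 holds when $C_0$ is large. That lemma and (3) give
$$\varepsilon_{k+1}^2\le C\,\frac sb\,\varepsilon_k^2\le\frac{\varepsilon_k^2}2.\qquad∎$$

### From the rates to the motion

*Proof of Theorem 2(a).* We begin with a deterministic bound. For the cells of a branch, let $\Sigma=\sum_j(|u_j-1|+|v_j-1|)$. Then
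$$|w^\pm-1/s|\le4\Sigma.\tag{15}$$
If $\Sigma\ge1/2$, this follows from $w^+\le u_1$ and $w^-\le v_s$. If $\Sigma<1/2$, then each term of the sum in (2) lies in $[e^{-2\Sigma},e^{2\Sigma}]$, and the claim follows again.

By (15),
$$\bar u_{k+1}/\bar u_k=(b/s)\big(1+O(s^2\varepsilon_k)\big).$$
Proposition 10 then provides $\chi\in(0,\infty)$ such that
$$\delta_k:=\Big|\frac u{\chi(b/s)^k}-1\Big|+\Big|\frac v{\chi(b/s)^k}-1\Big|\quad\text{satisfies}\quad\|\delta_k\|_2\le K2^{-k/2}.$$
This proves homogenization.

To estimate the time, we need concentration strong enough to cover all cells at once. Let $a_k=a(4/5)^k$ with $a\ge1$, and suppose that $\mathbf Ee^{\delta_k/a_k}\le2$. By (15), $\delta_{k+1}$ is at most $8s/b$ times a sum of $bs$ independent copies of $\delta_k$. Since $b\ge20s$,
$$\mathbf Ee^{\delta_{k+1}/a_{k+1}}\le\big(\mathbf Ee^{\delta_k/(2a_k)}\big)^{bs}\le\big(1+\|\delta_k\|_2/a_k\big)^{bs}.$$
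The last step uses $e^t\le1+te^t$ and the Cauchy–Schwarz inequality.

Because $2^{-1/2}<4/5$, the right side is at most 2 for all $k\ge k_0$, where $k_0$ does not depend on $a$. As $\delta_{k_0}$ is bounded, we can choose $a$ so that the assumption holds at $k_0$. By induction,
$$\mathbf P(\delta_k>0.9^k)\le2\exp\big(-(9/8)^k/a\big),\qquad k\ge k_0.$$

Put $k_1=\lceil20\log n\rceil$. By a union bound, with probability tending to 1, every cell of every level $k\ge k_1$ in $D_n$ has $\delta_k\le0.9^k$.

At these levels, $g_j=1-j/s+O(0.9^k)$. So the nonnegative coefficients in (5) add up to $s(1+O(0.9^k))$. It follows that the mass of $D_n$ is $(bs)^{n-k_1}(1+o(1))$ times a weighted average of masses of level $k_1$.

Those masses are at least $\kappa$. Our assumption on $b$ gives $\Lambda=1$ and $\gamma<1$. So Proposition 5 and (6) bound their logarithms by $Kn^\gamma\log^2n=o(n)$. Finally, by (1),
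$$\log T_n=n\log(bs)-n\log(b/s)+o(n)=(2+o(1))\log L.\qquad∎$$

### Failure below dimension two

*Proof of Theorem 2(b).* Since $2\le b\le cs$, we may assume that $s$ is large. Suppose that the walk homogenizes.

At a junction of $D_1$, the ratio of the two jump probabilities of the trace is a ratio of two independent copies of $u$. This ratio tends to 1 in probability. Hence $u$ and $v$ at level $k$, divided by their common median, tend to 1 in probability. In particular, the tilt tends to 0.

So with probability tending to 1, the $e^{Z_i}$ are within a factor 2 of each other, and all $|X_i|\le1$.

Suppose that level $k$ is high and has spread $\sigma$, and take $\eta$ as in Section 4. For $s\ge\eta^{-2}$, Lemma 14 gives $\mathbf P(|X_i|<\eta\sigma\sqrt s)\le0.03$. By Markov's inequality, with probability at least $0.94$, at least half of the branches have $|X_i|\ge\eta\sigma\sqrt s$. Therefore, with probability at least $3/4$,
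$$\frac{\|\Delta\|}{\sum_ie^{Z_i}}\ge\frac{\eta\sigma\sqrt s}{6\sqrt{2b}}\ge2\sigma,$$
provided $c$ is small.

By Lemma 8, the spread doubles at every sufficiently high level. By Lemma 9, it is positive. This contradicts the convergence of the tilt to 0. ∎

## 6. Estimates for symmetric walks

We use two classical facts about sums $S_j$ of i.i.d. symmetric variables $\xi_j$.

Sparre Andersen's theorem [Feller (1971), Section XII.7] gives
$$\mathbf P(S_1\ge0,\dots,S_s\ge0)\ge\binom{2s}s4^{-s}\ge\frac1{2\sqrt s}.\tag{16}$$
The first inequality is an equality for continuous laws, and it follows in general by a small perturbation.

The Kolmogorov–Rogozin inequality [Rogozin (1961)] states that
$$Q(S_j;\sigma)\le C\big(j(1-Q(\xi_1;\sigma))\big)^{-1/2}.$$
If $\mathbf P(|\xi_1|\ge\sigma)\ge1/10$, then $Q(\xi_1;\sigma)\le19/20$. Covering an interval by intervals of length $\sigma$ then gives
$$Q(S_j;x)\le\frac{C(x+\sigma)}{\sigma\sqrt j}.\tag{17}$$

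**Lemma 13.**

(a) *If $|\xi_j|\le x$, then for every integer $\ell\ge1$,*
$$\mathbf P\big(\max_{j<s}S_j>(\ell-1)x\big)\le e^{-\ell/(2\sqrt s)}.$$

(b) *If $\mathbf P(\min(u,v)<x)\le1/(2s)$, then $\mathbf E\min(W_j,x)\ge x/(4j)$ for $1\le j\le s$.*

*Proof.* (a) Each strict record raises the maximum by at most $x$, so the event requires $\ell$ records before time $s$. By (16), each record is followed by another within $s$ steps with conditional probability at most $1-1/(2\sqrt s)$. The same bound applies to the first record.

(b) Let $h_j=\mathbf E\big(\sum_{i=0}^{j-1}e^{S_i}\big)^{-1}$. The $2j-1$ weights $e^{S_i}/\sum_{l=0}^{2j-2}e^{S_l}$ add up to 1. Every index $i$ is an endpoint of a block of $j$ consecutive indices in $\{0,\dots,2j-2\}$. Keeping only that block in the denominator, and using symmetry, we see that each weight has mean at most $h_j$. So $h_j\ge1/(2j)$.

With probability at least $1/2$, all $j$ cells have $\min(u,v)\ge x$. Given this, the tilts are still i.i.d. and symmetric, and
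$$\min(W_j,x)\ge x\Big(\sum_{i<j}e^{S_i}\Big)^{-1}.\qquad∎$$

The next lemma shows that the logarithm of the rate of a branch is as spread out as its tilt, whatever the dependence between $u$ and $\xi$.

**Lemma 14.** *If the cells of a branch have spread $\sigma$, then for $x\ge0$,*
$$Q(S_s;x)\le\frac{C_1(x+\sigma)}{\sigma\sqrt s},\qquad Q\big(\log(w^++w^-);x\big)\le\frac{C_1(x+1+\sigma)}{\sigma\sqrt s}.$$

*Proof.* The first bound is (17).

For the second, $\log(w^++w^-)$ is within $\log2$ of one of $\log w^+$ and $\log w^-$, and these two have the same law. So it suffices to treat $U_s=-\log w^+$, where
$$U_j=\log\sum_{i\le j}\frac{e^{S_{i-1}}}{u_i}.$$

We first bound a sum over $j$. Reversing the order of the cells shows that each $U_j$ has the law of $\hat U_j$, where
$$\hat U_1=-\log u_1,\qquad\hat U_j=\log\big(u_j^{-1}+e^{\xi_j+\hat U_{j-1}}\big)\ge\hat U_{j-1}+\xi_j.$$
Let $I$ be an interval of length $\sigma/2$, and suppose that $\hat U_j\in I$. If $\xi_{j+1}\ge\sigma$, and the partial sums of the subsequent tilts stay nonnegative, then there is no further visit to $I$ by time $s$. By (16), this has conditional probability at least $1/(40\sqrt s)$. There is at most one last visit, so
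$$\sum_{j\le s}\mathbf P(U_j\in I)\le40\sqrt s.\tag{18}$$

We now pass to the single time $s$. For $j<s$,
$$e^{U_s}=e^{U_j}+e^{S_j+U'},$$
where $U'$ is independent of the first $j$ cells. Let $J$ be an interval of length $x$, and let $J'$ be $J$ extended to the left by $\log2$. If $U_s\in J$, then $U_j$ or $S_j+U'$ lies in $J'$. Hence
$$\mathbf P(U_s\in J)\le\mathbf P(U_j\in J')+Q(S_j;x+1).$$
Average this over $s/3\le j<s$. Cover $J'$ by at most $1+2(x+1)/\sigma$ intervals of length $\sigma/2$, and apply (17) and (18). ∎

**Lemma 15.** *Let $Z_1,\dots,Z_b$ be i.i.d. with values in $[-\infty,\infty)$, and let $*$ be the first index at which the maximum is attained. For $x\ge0$,*
$$\mathbf E\sum_{i\ne*}\min\big(1,e^{x+Z_i-Z_*}\big)\le3b\,Q(Z_1;x+1),$$
*where terms with $Z_i=-\infty$ count as zero.*

*Proof.* If $i\ne*$, then $Z_i\le Z_*=M_i$, where $M_i=\max_{l\ne i}Z_l$ is independent of $Z_i$. Condition on $M_i$. Split the range of $M_i-Z_i$ into $[0,x]$ and the unit intervals that follow it. The $i$th term then has mean at most
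$$Q(Z_1;x)+\sum_{j\ge0}e^{-j}Q(Z_1;1)\le3Q(Z_1;x+1).\qquad∎$$
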